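\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pre}{\mathrm{Prefix}}
\newcommand{\rev}{\mathrm{Reverse}}
\newcommand{\It}{\mathrm{It}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dbl}{\mathfrak{D}}

\title{A short proof of the characterization of Thurston's Master Teapot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lindsey and Wu characterized the points of Thurston's Master Teapot in the unit cylinder by means of $\lambda$-suitable sequences. We give a short, elementary proof of their theorem at every height $\lambda\in(1,2]$. The proof reads suitability as positivity of a backward orbit, and finds the required critically periodic maps with the intermediate value theorem. It uses no dominant words and no admissibility criterion, and it yields the Persistence Theorem as a corollary.
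\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal F$ be the family of continuous unimodal interval maps whose turning point is periodic. Thurston's \emph{Master Teapot} \cite{Th} is
\[
\Upsilon:=\overline{\{(z,\beta)\in\mathbb C\times\mathbb R:\ \beta=e^{h_{top}(f)}\text{ with }f\in\mathcal F,\text{ and $z$ is a Galois conjugate of }\beta\}},
\]
and its slice at height $\lambda$ is $\Xi_\lambda:=\{z:(z,\lambda)\in\Upsilon\}$. Write $\D$ for the open unit disk and $S^1$ for its boundary. Tiozzo \cite{T2} determined the part in $\D$ of the projection of $\Upsilon$ to $\mathbb C$. Bray, Davis, Lindsey and Wu \cite{BDLW} proved the Persistence Theorem, which says that $\Xi_\lambda\cap\overline\D$ grows with $\lambda$. Building on both, Lindsey and Wu \cite{LW} described each set $\Xi_\lambda\cap\overline\D$ exactly. This paper gives a simpler proof of their description. We begin with the definitions from \cite{LW} that are needed to state it.

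\begin{definition}
\emph{Words} and \emph{sequences} are finite and infinite strings $w=w_1w_2\dots$ of $0$s and $1$s.
\begin{enumerate}
\item We write $\pre_n(w):=w_1\dots w_n$ and $\rev(w_1\dots w_n):=w_n\dots w_1$.
\item The \emph{cumulative signs} of $w$ are $s_n(w):=(-1)^{w_1+\dots+w_n}$, with $s_0(w):=1$.
\item For strings $a,b$ of equal length that first differ at place $i$, we write $a<_Eb$ when $s_{i-1}(b)(b_i-a_i)>0$.
\item The \emph{doubling map} $\dbl$ is the substitution $0\mapsto11$, $1\mapsto01$. (It is called $\dbl'$ in \cite{LW}.)
\end{enumerate}
\end{definition}

\begin{definition}
Let $f_{0,z}(x):=zx$ and $f_{1,z}(x):=2-zx$.
\begin{enumerate}
\item For a sequence $w$ and $z\in\D$, put $G(w,z):=\lim_{n\to\infty}f_{w_1,z}\circ\dots\circ f_{w_n,z}(1)$.
\item For $t\in(1,2]$, the \emph{tent map} $f_t$ equals $f_{0,t}$ on $I_0=[0,1/t]$ and $f_{1,t}$ on $I_1=[1/t,1]$. Its \emph{itinerary} $\It_t$ is the $<_E$-least sequence $w$ with $f_t^{n-1}(1)\in I_{w_n}$ for all $n\ge1$.
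\end{enumerate}
\end{definition}

\begin{definition}\label{def:suitable}
Let $\lambda\in(1,2)$, and let $k\ge0$ be the integer with $\sqrt2\le\lambda^{2^k}<2$. A sequence $w$ is \emph{$\lambda$-suitable} if at every $t\in(\lambda,2]$ it satisfies
\begin{itemize}
\item[(S1)] $\rev(\pre_n(w))\le_E\pre_n(\It_t)$ for all $n\ge1$;
\item[(S2)] $s_n(w)=-1$ whenever equality holds in (S1);
\item[(S3)] if $\It_t$ begins with $10^j1$, then $0^{j+1}$ does not occur in $w$;
\end{itemize}
and if in addition
\begin{itemize}
\item[(S4)] $w=\dbl^k(w')$ for a sequence $w'$ that satisfies (S3) at every $t\in(\lambda^{2^k},2]$.
\end{itemize}
All sequences count as $2$-suitable.
\end{definition}

The result we prove is the main theorem of \cite{LW}.

\begin{mainthm}[Lindsey--Wu]\label{thm:main}
If $1<\lambda\le2$, then
\[
\Xi_\lambda\cap\overline\D=S^1\cup\{z\in\D: G(w,z)=1\text{ for some $\lambda$-suitable sequence }w\}.
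\]
\end{mainthm}

The proof also gives persistence, and a form of the theorem that mentions no dynamics.

\begin{corollary}\label{cor}\
\begin{enumerate}
\item If $1<\lambda<\lambda'\le2$, then $\Xi_\lambda\cap\overline\D\subseteq\Xi_{\lambda'}$.
\item Let $\sqrt2\le\lambda<2$. A point of $\D$ lies in $\Xi_\lambda$ if and only if it is a zero of a power series whose coefficients are $\pm1$ and not eventually constant, and whose partial sums have no real zero greater than $\lambda$.
\end{enumerate}
\end{corollary}

\begin{remark}
Condition (S4) is restated in \cite[\S5]{LW} as follows: whenever $t>\lambda$ and $\sqrt2\le t^{2^j}<2$, we have $w=\dbl^j(w'')$ with $w''$ satisfying (S3) at $t^{2^j}$. The two forms are equivalent. The case $j=k$ is (S4), and the cases $j<k$ follow from it because $00$ never occurs in an image of $\dbl$.
\end{remark}

\begin{remark}
The proof in \cite{LW}, the only earlier one we know, approximates twice: first a power series by Parry polynomials of admissible words, then these by polynomials that are irreducible apart from the factor $z-1$. It rests on the Persistence Theorem and the concatenation and approximation lemmas of \cite{BDLW}, on the density of dominant words \cite{T1}, on the admissibility and monotonicity theorems of \cite{MT}, and, for $\lambda=2$, on \cite{T2}.

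None of these is assumed here. One identity (Lemma~\ref{lem:compare}) replaces the combinatorics of the order $<_E$, and one construction (Proposition~\ref{prop:extend}) produces irreducible polynomials directly. The only dynamical result we quote is the standard reduction from unimodal maps to tent maps. Otherwise we use textbook facts, chiefly Eisenstein's criterion and Hurwitz's theorem.
\end{remark}

\begin{remark}
Several ideas are borrowed. Letting one end of a word control a root in $\D$ while the other end controls the slope is the strategy of \cite[\S5]{T2}, \cite{BDLW} and \cite{LW}. The use of Eisenstein's criterion for words whose length is a power of $2$ is due to Poonen \cite[Lemma~4.1]{T2}. Reaching $S^1$ by extracting roots follows \cite{T2,BDLW}. Equation \eqref{eq:knead} and the doubling formulas are classical kneading theory. Lemmas~\ref{lem:cross} and~\ref{lem:monotone} are versions of familiar density and monotonicity properties of the tent family (compare \cite{CKY,BMT,MT}), which we prove directly. For postcritically finite slopes, Wu \cite{W} interprets suitable sequences as backward paths in a Markov graph, in order to apply Theorem~\ref{thm:main}. Persistence on other veins of the Mandelbrot set, for eigenvalues in place of Galois conjugates, is proved in \cite{LTW}.
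\end{remark}

The remaining sections are these.

\S\ref{s:prelim}: \textbf{Preliminaries} introduces backward orbits and proves the comparison identity.

\S\ref{s:doubling}: \textbf{The doubling map} relates the slopes $\beta$ and $\beta^2$.

\S\ref{s:irreducible}: \textbf{Irreducible polynomials with prescribed initial coefficients} contains the main construction.

\S\ref{s:suitable}: \textbf{$\lambda$-suitability as positivity} translates Definition~\ref{def:suitable} and shows that periodic orbits give suitable sequences.

\S\ref{s:proof}: \textbf{The slices inside the unit cylinder} proves Theorem~\ref{thm:main} and Corollary~\ref{cor}.

\section{Preliminaries}\label{s:prelim}

\subsection{Power series}
To a word or sequence $w$ we attach the polynomial or power series
\[
Q_w(z):=\sum_{n\ge1}s_n(w)z^{n-1},
\]
which has one term for each letter of $w$. Since $f_{e,z}(1+(z-1)y)=1+(z-1)(-1)^e(1+zy)$, induction gives $f_{a_1,z}\circ\dots\circ f_{a_n,z}(1)=1+(z-1)Q_a(z)$ for each word $a$ of length $n$. So for a sequence $w$ and $z\in\D$,
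\begin{equation}\label{eq:G}
G(w,z)=1\iff Q_w(z)=0.
\end{equation}
If words or sequences $w^{(i)}$ converge letter by letter to a sequence $w$, then $Q_{w^{(i)}}\to Q_w$ locally uniformly in $\D$.

\subsection{Chains and backward orbits}
Put $T_t(x):=|1-tx|$ for $x\in\mathbb R$. For $t\in(1,2]$ this map sends $[0,1]$ into itself, and
\[
f_t\big(1-(t-1)x\big)=1-(t-1)T_t(x).
\]
Thus $T_t$ is the tent map in a coordinate where the critical value is $0$. The turning point is still $1/t$. Points to its left have the \emph{letter} $1$, points to its right have the letter $0$, and $1/t$ may be given either letter. The inverse branches are
\[
g_{e,t}(y):=\frac{1+(-1)^ey}{t}\qquad(e=0,1).
\]
That is, $x=g_{e,t}(T_t(x))$ if $x$ has the letter $e$, and $T_t(g_{e,t}(y))=y$ if $y\ge0$.

For $t>1$, a \emph{$t$-chain} with word $a_1\dots a_n$ is a list of real numbers $x_0,\dots,x_n$ with $x_{j-1}=g_{a_j,t}(x_j)$ for $1\le j\le n$. Every finite orbit of $T_t$ is a chain, and every chain of nonnegative numbers is an orbit. Two chains will be used throughout.

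The first is the critical orbit $c_j(t):=T_t^j(0)\in[0,1]$, for $t\in(1,2]$. The list $c_0,\dots,c_n$ is a chain with word $\pre_n(\It_t)$. Expressing $c_0=0$ through $c_n$ and letting $n\to\infty$ gives
\begin{equation}\label{eq:knead}
\sum_{n\ge0}s_n(\It_t)\,t^{-n}=0.
\end{equation}

The second is the formal backward orbit of $0$ along a word or sequence $w$:
\[
u_0(w,t):=0,\qquad u_n(w,t):=g_{w_n,t}(u_{n-1}(w,t)).
\]
The list $u_n,\dots,u_0$ is a chain with word $\rev(\pre_n(w))$. By induction,
\begin{equation}\label{eq:u}
u_n(w,t)=s_n(w)\,t^{-n}\,Q_{\pre_n(w)}(t).
\end{equation}

\begin{lemma}[Comparison]\label{lem:compare}
Let $x_0,\dots,x_n$ and $y_0,\dots,y_n$ be $t$-chains with words $a$ and $b$. If $a\ne b$, let $i$ be the first place where they differ. If $a=b$, assume $x_n=0$ and let $i=n$. Then
\[
x_0-y_0=\eta\,t^{-i}(x_i+y_i),\qquad\text{where }\eta=-s_i(b).
\]
Moreover, $\eta=1$ exactly when either $a<_Eb$, or $a=b$ and $s_n(a)=-1$.
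\end{lemma}

\begin{proof}
For $j<i$ we have $t(x_{j-1}-y_{j-1})=(-1)^{b_j}(x_j-y_j)$. At place $i$, in both cases,
\[
t(x_{i-1}-y_{i-1})=(-1)^{a_i}x_i-(-1)^{b_i}y_i=-(-1)^{b_i}(x_i+y_i).
\]
This proves the formula. If $a_i\ne b_i$, then $\eta=s_{i-1}(b)(b_i-a_i)$, and if $a=b$, then $\eta=-s_n(a)$.
\end{proof}

\subsection{Periodic slopes and their codes}
Call $\beta\in(1,2)$ a \emph{periodic slope} if $0$ is periodic under $T_\beta$. (Under $T_2$ it is not.) A unimodal map of entropy $\log\beta>0$ is semiconjugate to a tent map of slope $\beta$, with turning point going to turning point \cite[Theorem~7.4]{MT}, and $f_\beta$ has entropy $\log\beta$. Hence, as in \cite[\S2.1]{BDLW}, the numbers $\beta>1$ in the definition of $\Upsilon$ are exactly the periodic slopes.

Let $\beta$ be a periodic slope and let $p$ be the least period of $0$, so that $c_{p-1}(\beta)=1/\beta$. The \emph{code} of $\beta$ is the sequence $w$ of period $p$ in which $w_j$ is the letter of $c_{p-j}(\beta)$ for $1\le j\le p$. Only $w_1$ is ambiguous, and we choose it so that $s_p(w)=-1$. Then $w_p=1$ and
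\begin{equation}\label{eq:code}
u_n(w,\beta)=c_{p-n}(\beta)>0\quad(0<n<p),\qquad u_p(w,\beta)=0.
\end{equation}
By \eqref{eq:u}, $\beta$ is a root of $Q_{\pre_p(w)}$, so it is algebraic. Since $Q_w(z)=Q_{\pre_p(w)}(z)/(1+z^p)$,
\begin{equation}\label{eq:conj}
Q_w\text{ vanishes at every Galois conjugate of $\beta$ in }\D.
\end{equation}

\section{The doubling map}\label{s:doubling}

This section records the two computations that handle heights below $\sqrt2$.

\begin{lemma}\label{lem:double}\
\begin{enumerate}
\item For every $w$, we have $Q_{\dbl(w)}(z)=(z-1)Q_w(z^2)$ and $u_{2n}(\dbl(w),t)=(t-1)u_n(w,t^2)$.
\item A number $\beta\in(1,\sqrt2)$ is a periodic slope if and only if $\beta^2$ is. In that case $\dbl$ sends the code of $\beta^2$ to the code of $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $s_{2n}(\dbl(w))=s_n(w)=-s_{2n-1}(\dbl(w))$. This gives the first formula, and \eqref{eq:u} then gives the second.

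(2) Let $x\in[0,1]$ and $y=(\beta-1)x$. Then $y<1/\beta$, so $T_\beta(y)=1-\beta y>0$ and
\[
1-\beta T_\beta(y)=-(\beta-1)(1-\beta^2x).
\]
By induction, $c_{2j}(\beta)=(\beta-1)c_j(\beta^2)$. This point has the letter $1$, while $c_{2j+1}(\beta)$ is nonzero and has the letter opposite to that of $c_j(\beta^2)$. So the two slopes are periodic together, and the period for $\beta$ is twice that for $\beta^2$. Reading the letters backward gives the substitution $\dbl$. The ambiguous letter also matches, because $s_{2p}(\dbl(w))=s_p(w)$.
\end{proof}

\section{Irreducible polynomials with prescribed initial coefficients}\label{s:irreducible}

In this section we close up a given backward orbit of $0$ into a periodic one. The orbit will wait near the fixed point $q(t):=1/(1+t)$ of $T_t$ and of $g_{1,t}$, and then follow a route from $q(t)$ back to $0$. The first lemma finds that route. For a word $b$, put
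\[
v_0(b,t):=q(t),\qquad v_j(b,t):=g_{b_j,t}(v_{j-1}(b,t)).
\]
Each $v_j$ is a rational function of $t$ with rational coefficients. It is not identically zero, because $tv_j\to1$ as $t\to\infty$.

\begin{lemma}\label{lem:cross}
For every nonempty open interval $J\subseteq(\sqrt2,2)$ there are a compact interval $I\subset J$ and a word $b=b_1\dots b_m$ such that $v_0,\dots,v_{m-1}$ are positive on $I$, and $v_m$ is positive at one endpoint of $I$ and negative at the other.
\end{lemma}

\begin{proof}
By \eqref{eq:knead}, at most countably many slopes share an itinerary. So there are transcendental $t_1,t_2\in J$ with $\It_{t_1}<_E\It_{t_2}$. Let $i$ be the first place where these sequences differ. Neither slope is periodic, so neither critical orbit meets the turning point.

Choose $L=[0,\delta]\subset[0,1]$, with $\delta>0$ so small that the $T_{t_2}$-orbit of each of its points begins with the letters $\pre_i(\It_{t_2})$. The map $T_{t_2}$ multiplies the length of an interval by at least $t_2/2$, and by exactly $t_2$ if the interval misses $1/t_2$. Since $t_2^2/2>1$ and lengths stay bounded, two consecutive iterates of $L$ contain $1/t_2$. The second of them also contains $0$, and therefore contains $q(t_2)$.

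So some point of $L$ reaches $q(t_2)$ after $m$ steps, and we may take $m\ge i$. Let $b$ be the reverse of the word of this orbit. The orbit is then $v_m(b,t_2),\dots,v_0(b,t_2)$. These numbers are nonnegative, hence positive, as $t_2$ is transcendental. At $t_1$, apply Lemma~\ref{lem:compare} to the chains $v_m,\dots,v_0$ and $c_0,\dots,c_m$. It gives
\[
v_m(b,t_1)=-t_1^{-i}\big(v_{m-i}(b,t_1)+c_i(t_1)\big).
\]
Since $c_i(t_1)>0$, some $v_j(b,t_1)$ is negative.

The continuous function $\min_jv_j$ has finitely many zeros, so it changes sign at some $\tau$ between $t_1$ and $t_2$. At $\tau$ the chain $v_m,\dots,v_0$ is nonnegative, hence an orbit of $T_\tau$. Only one of its terms vanishes, since otherwise $0$ would be a periodic point whose orbit contains the fixed point $q(\tau)\ne0$. If that term is $v_j$, then $v_j$ changes sign at $\tau$ and the other terms are positive near $\tau$. Replace $b$ by $\pre_j(b)$ and let $I$ be a small interval centered at $\tau$.
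\end{proof}

\begin{proposition}\label{prop:extend}
Let $a$ be a word of length $n\geq 1$. Let $J\subseteq(\sqrt2,2)$ be a nonempty open interval on which $u_1(a,t),\dots,u_n(a,t)$ are positive and $u_n(a,t)<1$. Then there are a periodic slope $\beta\in J$ and a word $W$ beginning with $a$ such that $Q_W(\beta)=0$ and $Q_W(z^{2^k})$ is irreducible over $\mathbb Q$ for every $k\ge0$.
\end{proposition}

\begin{proof}
Take $I$ and $b=b_1\dots b_m$ from Lemma~\ref{lem:cross}. We use a concatenation
\[
W=a\,1^h\,e\,1^\ell\,b,\qquad e\in\{0,1\},
\]
of length $N=n+h+1+\ell+m$, and choose $h$, $\ell$ and $e$ in this order.

\emph{Choice of $h$.} For $t\in I$, the map $g_{1,t}$ sends $(0,1)$ into itself and divides the distance to $q(t)$ by $t$. Also,
\[
0<g_{0,t}(q(t))=\frac{t+2}{t+t^2}<1,
\]
because $t^2>2$. So for large $h$ we have $u_j(W,t)\in(0,1)$ for $n\le j\le N-m$ and all $t\in I$, whatever $e$ and $\ell$ are. Fix such an $h$ with $n+h$ odd.

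\emph{Choice of $\ell$.} As $\ell\to\infty$, we have $u_{N-m+j}(W,t)\to v_j(b,t)$ uniformly on $I$, for $0\le j\le m$. So for large $\ell$ and both values of $e$, the functions $u_1,\dots,u_{N-1}$ are positive on $I$, and $u_N$ has opposite signs at the endpoints of $I$. Fix such an $\ell$ for which $N$ is a power of $2$.

\emph{Choice of $e$.} The integer $Q_W(1)$ is a sum of $N$ signs, so it is even. Changing $e$ reverses the last $N-n-h$ of these signs, an odd number, and so changes $Q_W(1)$ by $2$ modulo $4$. Fix $e$ so that $Q_W(1)\equiv2\pmod4$.

By the intermediate value theorem, $u_N(W,\beta)=0$ for some $\beta\in I$. At $\beta$, the chain $u_N,\dots,u_0$ is nonnegative, so it is an orbit from $0$ to $0$. Thus $\beta$ is a periodic slope, and $Q_W(\beta)=0$ by \eqref{eq:u}.

Finally, let $d=2^k$. Since $d$ and $N$ are powers of $2$,
\[
Q_W(z^d)\equiv\frac{z^{dN}-1}{z^d-1}\equiv(z-1)^{d(N-1)}\pmod2.
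\]
So $Q_W((z+1)^d)$ has leading coefficient $\pm1$, its other coefficients are even, and its constant term $Q_W(1)$ is not divisible by $4$. It is irreducible by Eisenstein's criterion, and hence so is $Q_W(z^d)$.
\end{proof}

\section{$\lambda$-suitability as positivity}\label{s:suitable}

Here we express (S1)--(S3) in terms of the numbers $u_n(w,t)$, and then verify suitability for codes and their limits.

\begin{lemma}\label{lem:dictionary}
Let $w$ be a sequence and $t\in(1,2]$.
\begin{enumerate}
\item If \textup{(S1)} and \textup{(S2)} hold at $t$, then $u_n(w,t)\ge0$ for all $n$.
\item If \textup{(S3)} holds at $t$ and $t<2$, then $w$ has infinitely many $1$s.
\item If $u_n(w,t)>0$ for all $n\ge1$ and $w$ has infinitely many $1$s, then \textup{(S1)--(S3)} hold at $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:compare}, applied to $u_n,\dots,u_0$ and $c_0,\dots,c_n$, gives
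\[
u_n=\eta\,t^{-i}(u_{n-i}+c_i)
\]
with $1\le i\le n$, where $\eta=1$ exactly when (S1) and (S2) hold for this $n$. As $c_i\ge0$, part (1) follows by induction. Under the hypotheses of (3), the formula forces $\eta=1$ for every $n$, so (S1) and (S2) hold. If (S3) failed, then $\It_t$ would begin with $10^j1$ and $w$ would contain $0^{j+1}1$. Some reversed prefix of $w$ would then begin with $10^{j+1}>_E10^j1$, contrary to (S1).

For (2), note that $\It_t$ begins with $10$, and by \eqref{eq:knead} it equals $10^\infty$ only if $t=2$. So (S3) bounds the length of the runs of $0$s in $w$.
\end{proof}

The next proof is the extremal ratio argument of Perron--Frobenius theory.

\begin{lemma}\label{lem:monotone}
If $w$ is the code of a periodic slope $\beta$, then $u_n(w,t)>0$ for all $t>\beta$ and $n\ge1$.
\end{lemma}

\begin{proof}
Let $p$ be as in \eqref{eq:code}, and write $u_n=u_n(w,t)$ and $y_n=u_n(w,\beta)$. For $0<n<p$, apply Lemma~\ref{lem:compare} to the chains $u_n,\dots,u_0$ and $u_p,\dots,u_{p-n}$. The index $i=i(n)\in[1,n]$ and the sign $\eta$ depend only on the words, so the same identity holds at $\beta$, where \eqref{eq:code} forces $\eta=1$. Thus
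\[
u_n-u_p=t^{-i}(u_{n-i}+u_{p-i}),\qquad y_n=\beta^{-i}(y_{n-i}+y_{p-i}).
\]
Let $A$ and $B$ be the least and greatest of the ratios $u_n/y_n$, $0<n<p$. Then $Ay_j\le u_j\le By_j$ for $0\le j<p$. With $\rho_n:=(\beta/t)^{i(n)}\in(0,1)$, we get
\[
\rho_nAy_n\le u_n-u_p\le\rho_nBy_n\qquad(0<n<p).
\]
We have $B>0$, since $u_1=1/t$. At an index with $u_n=By_n$, the right inequality gives $u_p\ge(1-\rho_n)By_n>0$. At an index with $u_n=Ay_n$, the left inequality gives $(1-\rho_n)Ay_n\ge u_p$, so $A>0$. Hence $u_n\ge u_p>0$ for $1\le n\le p$.

For the later terms, periodicity of $w$ gives $u_{jp+n}=u_n+s_n(w)t^{-n}u_{jp}$ for $1\le n\le p$. If $0\le u_{jp}\le u_p$, then all these numbers are positive, and $u_{(j+1)p}\le u_p$ because $s_p(w)=-1$. Induction on $j$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $\lambda\in(1,2]$. Let $\beta_1,\beta_2,\dots$ be periodic slopes with $\limsup\beta_i\le\lambda$ whose codes converge to $w$. Then $w$ is $\lambda$-suitable. In particular, the code of any periodic slope $\beta\le\lambda$ is $\lambda$-suitable.
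\end{proposition}

\begin{proof}
We may assume $\lambda<2$. Fix $t\in(\lambda,2]$. Every code has infinitely many $1$s, so by Lemmas~\ref{lem:monotone} and~\ref{lem:dictionary}(3) the code of $\beta_i$ satisfies (S1)--(S3) at $t$ for large $i$. A failure of these conditions is visible in a finite prefix, so $w$ satisfies them too.

Let $k$ be as in Definition~\ref{def:suitable}. For large $i$ we have $\beta_i^{2^k}<2$. By Lemma~\ref{lem:double}(2), this number is a periodic slope, and $\dbl^k$ sends its code to the code of $\beta_i$. Along a subsequence the codes of the $\beta_i^{2^k}$ converge to some $w'$, and $w=\dbl^k(w')$. The first paragraph, applied to these slopes, shows that $w'$ satisfies (S3) at every $t\in(\lambda^{2^k},2]$.
\end{proof}

\section{The slices inside the unit cylinder}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:G}, it is enough to prove the following three statements.

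\medskip
\emph{Step 1: each $z\in\Xi_\lambda\cap\D$ is a zero of $Q_w$ for some $\lambda$-suitable $w$.}
Take periodic slopes $\beta_i\to\lambda$ with Galois conjugates $z_i\to z$, $z_i\in\D$. After passing to a subsequence, their codes $w^{(i)}$ converge to a sequence $w$, which is $\lambda$-suitable by Proposition~\ref{prop:limit}. By \eqref{eq:conj}, $Q_w(z)=\lim Q_{w^{(i)}}(z_i)=0$.

\medskip
\emph{Step 2: if $w$ is $\lambda$-suitable, then each zero $z\in\D$ of $Q_w$ lies in $\Xi_\lambda$.}
If $\lambda<2$, take $k$ and $w'$ from (S4). If $\lambda=2$, take $k=0$ and $w'=w$. Put $d=2^k$ and $\mu=\lambda^d\in[\sqrt2,2]$. By Lemma~\ref{lem:double}(1), $Q_{w'}(z^d)=0$.

We check that, for infinitely many $n$, Proposition~\ref{prop:extend} applies to $a=\pre_n(w')$ on arbitrarily short intervals with endpoint $\mu$.
\begin{itemize}
\item Suppose $\lambda<2$. By Lemmas~\ref{lem:dictionary}(1) and~\ref{lem:double}(1), each $u_j(w',t)$ with $j\ge1$ is nonnegative on $(\mu,2]$. By \eqref{eq:u} it has finitely many zeros, so it is positive just to the right of $\mu$. By (S4) and Lemma~\ref{lem:dictionary}(2), there are infinitely many $n$ with $w'_{n+1}=1$. For these, $u_{n+1}>0$ means $u_n<1$.
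\item Suppose $\lambda=2$. Both maps $g_{e,2}$ send $[0,1)$ into $(0,1)$. So for every $n$, the numbers $u_1,\dots,u_n$ lie in $(0,1)$ at $t=2$, and hence just to the left of $2$.
\end{itemize}

As $n\to\infty$ through these values, we obtain periodic slopes $\beta_n\to\mu$ and words $W_n\to w'$. By Lemma~\ref{lem:double}(2), the numbers $\beta_n^{1/d}$ are periodic slopes, and they tend to $\lambda$. The polynomial $P_n(\zeta):=Q_{W_n}(\zeta^d)$ is irreducible and vanishes at $\beta_n^{1/d}$, so all its roots are Galois conjugates of $\beta_n^{1/d}$. The $P_n$ converge locally uniformly in $\D$ to $Q_{w'}(\zeta^d)$, which vanishes at $z$ but not at $0$. By Hurwitz's theorem, there are roots $z_n$ of $P_n$ with $z_n\to z$. Hence $(z,\lambda)=\lim(z_n,\beta_n^{1/d})\in\Upsilon$.

\medskip
\emph{Step 3: $S^1\subseteq\Xi_\lambda$.}
The golden ratio $\varphi$ is a periodic slope, with orbit $0\mapsto1\mapsto1/\varphi\mapsto0$, and $-1/\varphi\in\D$ is its Galois conjugate. Let $w$ be its code. For large $j$, the sequence $\dbl^j(w)$ is the code of $\varphi^{1/2^j}\le\lambda$, so it is $\lambda$-suitable by Proposition~\ref{prop:limit}. By \eqref{eq:conj} and Lemma~\ref{lem:double}(1), $Q_{\dbl^j(w)}$ vanishes at all $2^j$-th roots of $-1/\varphi$. These points lie in $\Xi_\lambda$ by Step~2. As $j\to\infty$ they accumulate at every point of $S^1$, and $\Xi_\lambda$ is closed.
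\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $z\in\Xi_\lambda\cap\D$, and let $w$ be the limit of codes found in Step~1. By Proposition~\ref{prop:limit}, $w$ is also $\lambda'$-suitable, so Theorem~\ref{thm:main} gives (1).

Now let $\sqrt2\le\lambda<2$. Each prefix of $w$ is a prefix of $w^{(i)}$ for large $i$. So by Lemma~\ref{lem:monotone} and \eqref{eq:u}, no partial sum of $Q_w$ vanishes on $(\lambda,\infty)$. By Lemma~\ref{lem:dictionary}(2), the coefficients of $Q_w$ are not eventually constant.

Conversely, a series as in (2) equals $Q_w$ for a sequence $w$ with infinitely many $1$s. By \eqref{eq:u}, each $u_n(w,t)$ with $n\ge1$ has no zero in $(\lambda,\infty)$ and is positive for large $t$, so it is positive on that whole interval. Lemma~\ref{lem:dictionary}(3) gives (S1)--(S3), and (S4) repeats (S3) because $k=0$. So $w$ is $\lambda$-suitable, and Theorem~\ref{thm:main} applies.
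\end{proof}

\end{document}
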